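# Short proofs of Fedele's theorems on wide subcategories and Auslander–Reiten (d+2)-angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of both main theorems of Fedele's paper [F1]. Her higher Brüning correspondence is proved by writing down explicit weak kernels. This avoids the classification of wide subcategories by algebra epimorphisms and shows that functorial finiteness is unnecessary. Her criterion for Auslander–Reiten $(d+2)$-angles in subcategories is proved using only exactness, nilpotence of the radical and linear duality.

## 1. Introduction

Fix a field $k$ and an integer $d\ge1$, and write $S=\Sigma^d$. Definitions are recalled in Sections 2 and 3.1.

Let $\Phi$ be a finite dimensional $k$-algebra of global dimension at most $d$, and let $\mathcal F\subseteq\operatorname{mod}\Phi$ be $d$-cluster tilting. For an additive subcategory $\mathcal W\subseteq\mathcal F$, put
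$$\overline{\mathcal W}=\operatorname{add}\{S^j\mathcal W\mid j\in\mathbb Z\}\subseteq\mathcal D^b(\operatorname{mod}\Phi).$$

**Theorem A.** *The map $\mathcal W\mapsto\overline{\mathcal W}$ is a bijection from the wide subcategories of $\mathcal F$ to the wide subcategories of $\overline{\mathcal F}$. It restricts to a bijection between the functorially finite ones.*

**Theorem B.** *Let $\mathcal M$ be a Hom-finite $k$-linear $(d+2)$-angulated category with split idempotents, and let $\mathcal W$ be an additive subcategory closed under $d$-extensions. Let $W\in\mathcal W$ admit a non-zero morphism to an object of $S\mathcal W$, and let*
$$X\to X^1\to\cdots\to X^d\to W\xrightarrow{\ \xi\ }SX$$
*be an Auslander–Reiten $(d+2)$-angle in $\mathcal M$. For $U\in\mathcal W$, the following are equivalent.*

*(a) There is a $\mathcal W$-cover $U\to X$.*

*(b) There is an Auslander–Reiten $(d+2)$-angle $U\to U^1\to\cdots\to U^d\to W\to SU$ in $\mathcal W$.*

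### Previous results and proofs

For $d=1$, the first bijection in Theorem A is due to Brüning [B], and Theorem B is due to Jørgensen [J1]. For general $d$, Fedele [F1] proved the functorially finite part of Theorem A and all of Theorem B. Hers are the only earlier proofs for general $d$ that I know of. The later papers [F2] and [JS] quote the functorially finite bijection from [F1].

The hard step in Theorem A is to show that $\overline{\mathcal W}$ is wide when $\mathcal W$ is. Fedele invokes the classification theorem of Herschend, Jørgensen and Vaso [HJV, Theorem A], which realises a functorially finite wide $\mathcal W$ through an algebra epimorphism $\Phi\to\Gamma$. She then uses their result that this epimorphism is homological [HJV, Proposition 5.8], and transports $(d+2)$-angles from the derived category of $\Gamma$.

Her proof of Theorem B follows [J1]. For (a)⇒(b), it combines a higher Wakamatsu lemma [J2, Lemma 2.1], a lemma that $\operatorname{Hom}(W,SX)$ has simple socle, and a lemma that the cover of $X$ is zero or indecomposable.

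### What is new

1. **Theorem A.** We prove the hard step inside $\overline{\mathcal F}$ by constructing weak kernels (Proposition 3.3). No second algebra, classification theorem or derived embedding is needed. The construction does not use functorial finiteness. It therefore gives the first assertion of Theorem A, which goes beyond [F1] and recovers the full Brüning bijection for $\operatorname{mod}\Phi$ when $d=1$.

2. **Theorem B.** All three lemmas listed above are eliminated. Given any precover $P\to X$, we take a non-zero element of $\operatorname{Hom}(W,SP)$ killed by the radical of $\operatorname{End}(P)$. Any non-zero component of it at an indecomposable summand of $P$ defines the required angle. Indecomposability of the cover comes out as a consequence.

No result of [F1] or [HJV] is used. Besides textbook homological algebra, we cite only the basic properties of $(d+2)$-angles, the construction of the angulation on $\overline{\mathcal F}$ (needed to state Theorem A), and the Yoneda description of $\operatorname{Ext}^d$ on $\mathcal F$.

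Some ideas are borrowed. The use of $H^0$ for the easy direction of Theorem A is Fedele's. Our proof of (b)⇒(a) condenses the duality argument of [J1] and [F1], which draws on Reiten and Van den Bergh [RV]. Finding almost split extensions in a socle is a classical idea; compare [AS] and especially [LNP, Section 2], where both indecomposable end terms are prescribed. Conditions (L) and (R) in Section 4 are the usual conditions for an almost split extension, as in [INP].

## 2. Conventions

An *additive subcategory* is a full subcategory closed under isomorphisms, finite sums and summands. A *weak kernel* of $g\colon A\to B$ is a morphism $u\colon K\to A$ with $gu=0$ such that every $x$ with $gx=0$ factors through $u$.

A *$\mathcal W$-precover* of $X$ is a morphism $\pi\colon P\to X$ with $P\in\mathcal W$ through which every morphism from $\mathcal W$ to $X$ factors. It is a *cover* if every $a\in\operatorname{End}(P)$ with $\pi a=\pi$ is invertible. Two covers of $X$ factor through each other, so their sources are isomorphic. Preenvelopes are dual to precovers. We call $\mathcal W$ *functorially finite* if every object has a $\mathcal W$-precover and a $\mathcal W$-preenvelope.

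Let $\mathcal M$ be as in Theorem B. It is Krull–Schmidt, so its indecomposable objects have local endomorphism rings. Its *radical* is the ideal of morphisms $f\colon A\to B$ such that $1-gf$ is invertible for all $g\colon B\to A$. We abbreviate "$(d+2)$-angle" to "angle", and say that an angle
$$X^0\xrightarrow{x^0}X^1\xrightarrow{x^1}\cdots\to X^d\xrightarrow{x^d}X^{d+1}\xrightarrow{\ e\ }SX^0 \tag{1}$$
*realises* $e$. It is *reduced* if $x^1,\dots,x^{d-1}$ lie in the radical.

We use three standard facts.

**(A1)** Every morphism $C\to SA$ is realised by an angle. Two angles realising it are related by a morphism of angles which is the identity on $A$ and $C$. Direct summands of angles are angles. These statements follow immediately from the axioms in [GKO].

**(A2)** Extend (1) indefinitely in both directions using $S$. The resulting sequence is a complex, and it becomes exact under every $\operatorname{Hom}(T,-)$ and $\operatorname{Hom}(-,T)$ [GKO, Proposition 2.5 and its dual].

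**(A3)** An angle realising $e$ has a reduced direct summand realising $e$ (compare [OT, Lemma 5.18]).

To see (A3), suppose $x^i$ is not radical for some $1\le i\le d-1$. Then $x^i\cong\operatorname{diag}(1_Z,x')$ with $Z\ne0$. Since consecutive maps compose to zero, $Z\xrightarrow{1}Z$ splits off the angle. Remove it and repeat. The process stops by Krull–Schmidt.

An additive subcategory $\mathcal W\subseteq\mathcal M$ is *closed under $d$-extensions* if every $C\to SA$ with $A,C\in\mathcal W$ is realised by an angle (1) with all $X^i\in\mathcal W$. It is *wide* if moreover $S\mathcal W=\mathcal W$.

An *Auslander–Reiten angle in $\mathcal W$* is a reduced angle (1) with all $X^i\in\mathcal W$ such that $x^0$ is left almost split and $x^d$ is right almost split in $\mathcal W$. The first condition means that $x^0$ is not a section and that every non-section $X^0\to V$ with $V\in\mathcal W$ factors through $x^0$. The second is dual.

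## 3. Proof of Theorem A

### 3.1. The setting

That $\mathcal F$ is *$d$-cluster tilting* means that it is functorially finite and
$$\mathcal F=\{M\mid \operatorname{Ext}^i(\mathcal F,M)=0\text{ for }0<i<d\}=\{M\mid \operatorname{Ext}^i(M,\mathcal F)=0\text{ for }0<i<d\}.$$
In particular, $\mathcal F$ contains the projective and the injective modules.

Following [Ja], a complex $0\to F^0\to\cdots\to F^{d+1}$ in $\mathcal F$ gives a *$d$-kernel* of its last map if it is exact under $\operatorname{Hom}(F,-)$ for all $F\in\mathcal F$. The notion of *$d$-cokernel* is dual, and a *$d$-exact sequence* has both properties.

An additive subcategory $\mathcal W\subseteq\mathcal F$ is *wide* [HJV] if:

- every morphism in $\mathcal W$ has a $d$-kernel and a $d$-cokernel in $\mathcal F$ with terms in $\mathcal W$;
- every $d$-exact sequence with end terms in $\mathcal W$ is Yoneda equivalent to one with all terms in $\mathcal W$.

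We use the following standard facts.

**(F1)** For modules $A,B$, the group $\operatorname{Hom}(A,S^jB)=\operatorname{Ext}^{jd}(A,B)$ vanishes unless $j\in\{0,1\}$, and $\operatorname{Ext}^d(A,-)$ is right exact. Both follow from $\operatorname{gldim}\Phi\le d$.

**(F2)** The complexes defining $d$-kernels, $d$-cokernels and $d$-exact sequences are precisely the exact sequences of modules of the appropriate shape with terms in $\mathcal F$.

For $d$-kernels, one implication follows by taking $F=\Phi$. For the other, put $Z^i=\ker(F^i\to F^{i+1})$. For $1\le i<d$, dimension shifting embeds $\operatorname{Ext}^1(F,Z^i)$ in $\operatorname{Ext}^i(F,F^0)=0$, so $\operatorname{Hom}(F,-)$ preserves exactness. The case of $d$-cokernels is dual.

**(F3)** The category $\overline{\mathcal F}$ is $(d+2)$-angulated with suspension $S$, and its angles are obtained by splicing $d$ triangles ([I2, Theorem 1.21] and [GKO, Theorem 1]). In particular, a $d$-exact sequence
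$$0\to A\to F^1\to\cdots\to F^d\to C\to0$$
gives an angle realising its class in $\operatorname{Ext}^d(C,A)=\operatorname{Hom}(C,SA)$. Signs will play no role.

**(F4)** For $A,C\in\mathcal F$, every element of $\operatorname{Ext}^d(C,A)$ is the class of such a sequence [I1, Proposition A.1].

By Krull–Schmidt, the objects of $\overline{\mathcal W}$ are the finite sums $\bigoplus_jS^jW_j$ with $W_j\in\mathcal W$. Hence $\mathcal W\mapsto\overline{\mathcal W}$ is a bijection from the additive subcategories of $\mathcal F$ to the additive subcategories $\mathcal X\subseteq\overline{\mathcal F}$ with $S\mathcal X=\mathcal X$. Its inverse is $\mathcal X\mapsto\mathcal X\cap\mathcal F$. We must show that it preserves and reflects wideness and functorial finiteness.

### 3.2. Two lemmas

**Lemma 3.1.** *Let $\mathcal X\subseteq\overline{\mathcal F}$ be an additive subcategory with $S\mathcal X=\mathcal X$. If every morphism in $\mathcal X$ has a weak kernel in $\overline{\mathcal F}$ with source in $\mathcal X$, then $\mathcal X$ is wide.*

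*Proof.* By (A1) and (A3), it suffices to show that a reduced angle (1) with $X^0,X^{d+1}\in\mathcal X$ has all its terms in $\mathcal X$. Put $x^{d+1}=e$. We show that $X^i\in\mathcal X$ for $i=d,d-1,\dots,1$ in turn.

At stage $i$, the morphism $x^{i+1}$ lies in $\mathcal X$, so it has a weak kernel $u\colon K\to X^{i+1}$ with $K\in\mathcal X$. Since $x^i$ is also a weak kernel, we can write $x^i=ua$ and $u=x^ib$. Then $x^i(1-ba)=0$, so (A2) gives a morphism $s$ with
$$1_{X^i}=ba+x^{i-1}s.$$
If $i\ge2$, then $x^{i-1}$ is radical, so $ba$ is invertible and $X^i$ is a summand of $K$. If $i=1$, the equation makes $X^1$ a summand of $K\oplus X^0$. ∎

**Lemma 3.2.** *Let $0\to N\to F^1\to\cdots\to F^d\to C\to0$ be an exact sequence of modules with all $F^i\in\mathcal F$, and let $\eta\colon C\to SN$ be its class. For $F\in\mathcal F$, the sequence*
$$\operatorname{Hom}(F,C)\xrightarrow{\ \eta\circ-\ }\operatorname{Ext}^d(F,N)\longrightarrow\operatorname{Ext}^d(F,F^1)$$
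*is exact.*

*Proof.* Cut the given sequence into pieces $0\to N^i\to F^i\to N^{i+1}\to0$, with $N^1=N$ and $N^{d+1}=C$. Up to sign, $\eta\circ-$ is the composite of the connecting maps $\partial_i$ in the exact sequences
$$\operatorname{Ext}^{d-i}(F,N^{i+1})\xrightarrow{\partial_i}\operatorname{Ext}^{d-i+1}(F,N^i)\to\operatorname{Ext}^{d-i+1}(F,F^i).$$
For $2\le i\le d$, the last group vanishes and $\partial_i$ is surjective. So the composite has the same image as $\partial_1$, which is the required kernel. ∎

### 3.3. Wideness

**Proposition 3.3.** *If $\mathcal W$ is wide in $\mathcal F$, then $\overline{\mathcal W}$ is wide in $\overline{\mathcal F}$.*

*Proof.* Call a morphism *good* if it has a weak kernel in $\overline{\mathcal F}$ with source in $\overline{\mathcal W}$. By Lemma 3.1, it suffices to show that every morphism in $\overline{\mathcal W}$ is good.

**Step 1: $Sg$ is good for every $g\colon A\to B$ in $\mathcal W$.**

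Write $g=ip$, with $p\colon A\to N$ surjective and $i\colon N\to B$ injective. A $d$-kernel and a $d$-cokernel of $g$ give exact sequences
$$K\xrightarrow{u}A\xrightarrow{p}N\to0,\qquad 0\to N\xrightarrow{i}B\to C^1\to\cdots\to C^d\to0,$$
with $K$ and all $C^j$ in $\mathcal W$. Let $\eta\colon C^d\to SN$ be the class of the second sequence. Since $\operatorname{Ext}^d(C^d,-)$ is right exact, $\eta=(Sp)e$ for some $e\colon C^d\to SA$. We claim that
$$(e,\ Su)\colon C^d\oplus SK\longrightarrow SA$$
is a weak kernel of $Sg$.

First, $(Sg)e=(Si)\eta=0$ and $gu=0$. Now let $x\colon T\to SA$ satisfy $(Sg)x=0$. By (F1), we need only consider $T=SF$ and $T=F$ with $F\in\mathcal F$.

If $T=SF$, then $x$ factors through $Su$ by the definition of a $d$-kernel.

If $T=F$, then Lemma 3.2 gives $(Sp)x=\eta t$ for some $t\colon F\to C^d$. Thus $(Sp)(x-et)=0$. By right exactness of $\operatorname{Ext}^d(F,-)$, the morphism $x-et$ factors through $Su$. This proves the claim.

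**Step 2: every $\delta\colon Y\to SB$ with $Y\in\overline{\mathcal W}$ and $B\in\mathcal W$ is good.**

A summand of $Y$ on which $\delta$ vanishes can be discarded, since we can afterwards add its identity map to the weak kernel. By (F1), we may therefore assume
$$\delta=(Sg,\ \epsilon)\colon SA\oplus A'\to SB,\qquad A,A'\in\mathcal W.$$
By (F4), wideness of $\mathcal W$ and (F3), there is an angle
$$B\xrightarrow{h}E^1\to\cdots\to E^d\xrightarrow{y}A'\xrightarrow{\epsilon}SB$$
with all $E^j\in\mathcal W$. By (A2), $y$ is a weak kernel of $\epsilon$, and $\epsilon$ is a weak kernel of $Sh$.

Step 1 gives a weak kernel $w\colon L\to SA$ of $S(hg)$ with $L\in\overline{\mathcal W}$. Then $(Sg)w=\epsilon v$ for some $v\colon L\to A'$. We claim that
$$\begin{pmatrix}w&0\\-v&y\end{pmatrix}\colon L\oplus E^d\longrightarrow SA\oplus A'$$
is a weak kernel of $\delta$.

Its composite with $\delta$ is zero. Suppose $(Sg)x+\epsilon x'=0$. Composing with $Sh$ gives $S(hg)x=0$, so $x=wz$ for some $z$. Then $\epsilon(vz+x')=0$, so $x'=-vz+yz'$ for some $z'$. This is the required factorisation.

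**Step 3: every morphism in $\overline{\mathcal W}$ is good.**

Suppose $\delta\colon Y\to Z_1\oplus Z_2$ has components $\delta_1,\delta_2$. If $u_1$ is a weak kernel of $\delta_1$ and $u_2$ is a weak kernel of $\delta_2u_1$, then $u_1u_2$ is a weak kernel of $\delta$. By induction we may therefore assume that the target is $S^jB$ with $B\in\mathcal W$. This case is a shift of Step 2. ∎

**Proposition 3.4.** *If $\overline{\mathcal W}$ is wide in $\overline{\mathcal F}$, then $\mathcal W$ is wide in $\mathcal F$.*

*Proof.* The functor $H^0=\operatorname{Hom}(\Phi,-)$ is the identity on modules and sends $\overline{\mathcal W}$ to $\mathcal W$. By (A2), it sends angles to long exact sequences.

Given $g\colon A\to B$ in $\mathcal W$, choose an angle $S^{-1}B\to Y^1\to\cdots\to Y^d\to A\xrightarrow{g}B$ in $\overline{\mathcal W}$. Since $H^0(S^{-1}B)=0=H^0(SA)$, we obtain an exact sequence
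$$0\to H^0Y^1\to\cdots\to H^0Y^d\to A\xrightarrow{g}B\to H^0SY^1\to\cdots\to H^0SY^d\to0.$$
By (F2), it provides a $d$-kernel and a $d$-cokernel of $g$ with terms in $\mathcal W$.

Next, view a $d$-exact sequence with end terms in $\mathcal W$ as an angle, using (F3). By (A1) and wideness of $\overline{\mathcal W}$, it has a morphism, equal to the identity on the end terms, to an angle in $\overline{\mathcal W}$. Applying $H^0$ gives a Yoneda equivalence with a $d$-exact sequence whose terms lie in $\mathcal W$. ∎

### 3.4. Functorial finiteness

If $q\colon Y\to F$ is a $\overline{\mathcal W}$-precover of $F\in\mathcal F$, then $H^0q$ is a $\mathcal W$-precover of $F$.

Conversely, suppose that every object of $\mathcal F$ has a $\mathcal W$-precover. Given $F\in\mathcal F$, choose an injective resolution
$$0\to F\to I^1\to\cdots\to I^d\to I\to0,$$
and let $\eta\colon I\to SF$ be its class. By Lemma 3.2, every morphism from $\mathcal W$ to $SF$ factors through $\eta$. Choose $\mathcal W$-precovers $v\colon V\to I$ and $u\colon U\to F$. By (F1),
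$$(\eta v,\ Su)\colon V\oplus SU\to SF$$
is a $\overline{\mathcal W}$-precover. Shifts and finite sums give precovers of all objects of $\overline{\mathcal F}$.

The argument for preenvelopes is dual. Together with Propositions 3.3 and 3.4, this proves Theorem A. ∎

## 4. Proof of Theorem B

This section uses only Section 2. Write $E(C,A)=\operatorname{Hom}(C,SA)$. For $a\colon A\to A'$ and $e\in E(C,A)$, put $a\cdot e=(Sa)e$.

Let $U,W\in\mathcal W$ and $0\ne\omega\in E(W,U)$. Consider the following conditions.

- **(L)** $a\cdot\omega=0$ for every non-section $a\colon U\to V$ in $\mathcal W$.
- **(R)** $\omega r=0$ for every non-retraction $r\colon V\to W$ in $\mathcal W$.

By (A2), in an angle realising $\omega$, a morphism $a$ factors through $x^0$ exactly when $a\cdot\omega=0$. Likewise, $r$ factors through $x^d$ exactly when $\omega r=0$. Hence, by (A3), the morphisms realised by Auslander–Reiten angles in $\mathcal W$ are precisely the non-zero $\omega$ satisfying (L) and (R).

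**Lemma 4.1.** *Let $U,V,W\in\mathcal W$ and $0\ne\omega\in E(W,U)$.*

1. *If (R) holds, then $W$ is indecomposable, and for every $0\ne e\in E(W,V)$ there is $a\colon V\to U$ with $a\cdot e=\omega$.*
2. *If (L) holds, then $U$ is indecomposable, and for every $0\ne e\in E(V,U)$ there is $c\colon W\to V$ with $ec=\omega$.*
3. *If (L) holds and $W$ is indecomposable, then (R) holds.*

*Proof.* (1) If $W$ decomposed non-trivially, (R) would make $\omega$ vanish on both summands. So $W$ is indecomposable. Realise $e$ by an angle
$$V\to V^1\to\cdots\to V^d\xrightarrow{y}W\xrightarrow{e}SV$$
with all $V^i\in\mathcal W$. Since $ey=0$ and $e\ne0$, the map $y$ is not a retraction. Thus $\omega y=0$, and $\omega$ factors through $e$ by (A2).

(2) This is dual to (1).

(3) If $\omega r\ne0$, then (2) gives $\omega rc=\omega$ for some $c$. So $1-rc$ is not invertible. Since $\operatorname{End}(W)$ is local, $rc$ is invertible and $r$ is a retraction. ∎

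The lemma also applies with $\mathcal M$ and $\xi$ in place of $\mathcal W$ and $\omega$. It shows that the object $W$ in Theorem B is indecomposable. It also gives, for every $V\in\mathcal M$:

- **(α)** for every $0\ne e\in E(W,V)$ there is $f\colon V\to X$ with $f\cdot e=\xi$;
- **(β)** for every $0\ne f\colon V\to X$ there is $e\in E(W,V)$ with $f\cdot e=\xi$.

Here (α) is part (1), and (β) is part (2) applied to $Sf\in E(SV,X)$.

### Proof of (b)⇒(a)

Let $0\ne\omega\in E(W,U)$ satisfy (L) and (R). By (α), choose $\varphi\colon U\to X$ with $\varphi\cdot\omega=\xi$. Choose a linear form $\lambda\colon E(W,X)\to k$ with $\lambda(\xi)=1$. For $V\in\mathcal W$, define a linear map
$$\theta\colon\operatorname{Hom}(V,X)\to\operatorname{Hom}_k(E(W,V),k),\qquad\theta(f)(e)=\lambda(f\cdot e).$$
It is injective by (β).

For each $0\ne e\in E(W,V)$, Lemma 4.1(1) gives $a\colon V\to U$ with $a\cdot e=\omega$, and then $\theta(\varphi a)(e)=1$. Thus the forms in the subspace $\theta(\varphi\operatorname{Hom}(V,U))$ have no common zero other than $0$. Since $E(W,V)$ is finite dimensional, this subspace is the whole dual space. Injectivity of $\theta$ now gives
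$$\varphi\operatorname{Hom}(V,U)=\operatorname{Hom}(V,X),$$
so $\varphi$ is a precover.

If $\varphi a=\varphi$, then $1-a$ is not invertible, because $\varphi\ne0$. By Lemma 4.1(2), $\operatorname{End}(U)$ is local, so $a$ is invertible. Hence $\varphi$ is a cover. ∎

### Proof of (a)⇒(b)

Let $\pi\colon P\to X$ be any $\mathcal W$-precover. Factoring the map $f$ in (α) through $\pi$ shows:

$$\text{if }V\in\mathcal W\text{ and }0\ne e\in E(W,V),\text{ then }b\cdot e\ne0\text{ for some }b\colon V\to P. \tag{2}$$

By the hypothesis on $W$, such an $e$ exists, so $E(W,P)\ne0$. The Jacobson radical $J$ of $\operatorname{End}(P)$ is nilpotent, so there is $0\ne\sigma\in E(W,P)$ with $J\cdot\sigma=0$. Choose a projection $p\colon P\to U'$ onto an indecomposable summand such that $\omega:=p\cdot\sigma\ne0$.

We check (L) for $\omega$. Let $a\colon U'\to V$ be a non-section in $\mathcal W$. It is radical, since $\operatorname{End}(U')$ is local. So for every $b\colon V\to P$ we have $bap\in J$, and therefore
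$$b\cdot(a\cdot\omega)=(bap)\cdot\sigma=0.$$
By (2), $a\cdot\omega=0$.

Thus (L) holds, and (R) follows from Lemma 4.1(3). So there is an Auslander–Reiten angle in $\mathcal W$ starting at $U'$ and ending at $W$. By the implication already proved, there is a cover $U'\to X$.

Under assumption (a), take $\pi$ to be the given cover $U\to X$. Uniqueness of covers gives $U'\cong U$, which proves (b). ∎
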